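\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}{\mathrel{\lhd}}
\newcommand{\eq}{\simeq}
\newcommand{\g}[2]{\{#1\mid #2\}}

\title{A short proof of the realizability theorem for passable games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Demer, Selinger, and Wang showed that every finite passable game is
  equivalent to a monotone set coloring game. We give a short proof of
  their theorem. Its main ingredient is a $2\times 4$ board whose cells
  are worth one or two points each, and on which both players have a
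  one-line strategy. The proof needs no computed game values, and the
  only facts it quotes are the reflexivity and transitivity of the
  order on games. A variant of the construction uses a number of cells
  that is quadratic in the depth of the game, where the earlier bound
  was exponential.
\end{abstract}

\section{Introduction}

In a monotone set coloring game \cite{VanRijswijck}, two players claim
the cells of a finite board one at a time, and the outcome depends
monotonically on who ends up with which cells. The standard example is
Hex. To study such games with the methods of combinatorial game theory
\cite{WinningWays,ONAG}, Selinger \cite{Selinger} introduced games with
outcomes in a poset, and singled out the \emph{passable} ones, in which
nobody would gain from being allowed to pass. All monotone set coloring
games are passable. Demer, Selinger, and Wang \cite{DSW} proved that,
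conversely, every finite passable game is equivalent to a monotone set
coloring game.

Their proof, the only one we know of, has three stages. They generate
the passable games by four operations, express each operation as a sum
with a fixed game, and realize the four fixed games on small boards.
The value of the decisive board, which has five cells, is left to
direct calculation. Along the way they use sums and maps of games, gift
horses, left and right equivalence, and Selinger's fundamental theorem
that passable games are equivalent to monotone ones (or, in their
Section~4, one step of its proof).

In this paper, we prove the theorem without these tools. We write down
a board for the given game and compare the two directly. In one
direction Left plays a pairing strategy, and in the other Right plays a
sequence of forcing moves.

Several ideas are inherited. Treating the choice among one player's
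options separately from the interaction of the two players is the plan
of \cite{DSW}, and our Propositions~\ref{prop:one} and~\ref{prop:two}
take the place of their choice and coupling gadgets. The auxiliary
games in Section~\ref{ssec:proof} are adapted from the operation
$\uparrow$ and the proof of the fundamental theorem in \cite{Selinger}.
Pairing strategies and chains of forcing moves are classical; see, for
example, \cite{HalesJewett,Schaefer}. What is new is the boards, which
are designed so that these two strategies are all one needs.

\section{Background}

\subsection{Passable games}

The definitions in this section are those of \cite{DSW,Selinger}. As in
\cite{DSW}, we fix a poset $A$ with a greatest element $\top$ and a
least element $\bot$.

\begin{definition}[Games and their order]
  \emph{Games over $A$} are generated inductively. Each $a\in A$ is an
  \emph{atomic} game, which has no options. Two non-empty sets $L,R$ of
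  games form a \emph{composite} game $G=\g{L}{R}$, with \emph{left
  options} $G^L\in L$ and \emph{right options} $G^R\in R$. Two
  relations are defined by simultaneous recursion:
  \begin{itemize}
  \item $G\leq H$ means that $G^L\tri H$ for all $G^L$, that
    $G\tri H^R$ for all $H^R$, and, in case $G$ or $H$ is atomic, that
    $G\tri H$.
  \item $G\tri H$ means that $G^R\leq H$ for some $G^R$, or
    $G\leq H^L$ for some $H^L$, or $G$ and $H$ are atomic and $G\leq H$
    holds in $A$.
  \end{itemize}
  If $G\leq H\leq G$, we call $G$ and $H$ \emph{equivalent} and write
  $G\eq H$.
\end{definition}

We take the following two facts from \cite[Section~4]{Selinger}, and
use them without comment: $\leq$ is reflexive and transitive, and each
of $G\leq H\tri K$ and $G\tri H\leq K$ implies $G\tri K$. Reflexivity
gives $G^L\tri G\tri G^R$. An immediate induction gives $\bot\leq G$
and $\bot\tri G$ for all $G$. Every statement below has a \emph{dual},
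obtained by exchanging the players and reversing the order of $A$.

\begin{definition}[Passable games]
  A left option of $G$ is \emph{good} if $G\leq G^L$, and a right
  option is \emph{good} if $G^R\leq G$. Atomic games are
  \emph{passable}. A composite game is \emph{passable} if all of its
  options are passable and at least one of them is good. A game is
  \emph{finite} if only finitely many games can be reached from it by
  repeatedly taking options.
\end{definition}

Comparisons are easy when a player threatens to win outright.

\begin{lemma}[Threat lemma]\label{lem:threat}
  Suppose that $G^R\leq\bot$ for some $G^R$. Then $G\tri H$ for every
  $H$, and $G\leq H$ whenever $G^L\tri H$ for all $G^L$. Dually, if
  $\top\leq H^L$ for some $H^L$, then $G\leq H$ whenever $G\tri H^R$
  for all $H^R$.
\end{lemma}

\begin{proof}
  The first claim holds because $G^R\leq\bot\leq H$. It takes care of
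  the last two conditions in the definition of $G\leq H$.
\end{proof}

\subsection{Monotone set coloring games}

\begin{definition}
  Let $X$ be a finite set of \emph{cells}. A \emph{position} on $X$
  declares each cell white, empty, or black, and it is \emph{atomic} if
  no cell is empty. We write $\sqsubseteq$ for the pointwise order on
  positions, where $\text{white}<\text{empty}<\text{black}$. A
  \emph{monotone set coloring game} $S$ consists of a finite set $|S|$
  of cells and a monotone \emph{payoff function} $\pi_S$ from the
  atomic positions on $|S|$ to $A$.
\end{definition}

We regard each position $p$ of $S$ as a game over $A$. If $p$ is
atomic, this game is $\pi_S(p)$. Otherwise, Left moves by coloring an
empty cell black, and Right by coloring one white. We identify $S$ with
its empty position. A \emph{completion} of $p$ is an atomic position
obtained by coloring all empty cells of $p$. If $|T|\subseteq|S|$, then
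$p|_T$ is the restriction of $p$ to $|T|$.

The next lemma is the usual pairing strategy, stated in terms of the
order on games.

\begin{lemma}[Pairing lemma]\label{lem:pairing}
  Let $S$ and $T$ be monotone set coloring games with
  $|T|\subseteq|S|$, and fix zero or more disjoint pairs of cells in
  $|S|\setminus|T|$. Call a position of $S$ \emph{guarded} if each pair
  is empty or contains a black cell. Let $p$ be a guarded position such
  that $\pi_T(r|_T)\leq\pi_S(r)$ for all guarded completions $r$ of
  $p$. Then $q\leq p$ and $q\tri p$ for every position
  $q\sqsubseteq p|_T$ of $T$.
\end{lemma}

\begin{proof}
  We use induction on the total number of empty cells in $p$ and $q$.
  If $p$ is not atomic, then $q\leq p^L$ for any $p^L$. If $q$ is not
  atomic, then $q^R\leq p$ for any $q^R$. If both are atomic, then
  $\pi_T(q)\leq\pi_T(p|_T)\leq\pi_S(p)$. So $q\tri p$.

  It remains to show that $q^L\tri p$ and $q\tri p^R$. If the move in
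  question preserves the hypotheses, this holds by induction. Otherwise
  there are two cases. If the move is in a cell that is empty in both
  $p$ and $q$, we copy it, and get $q^L\leq p^L$ or $q^R\leq p^R$. If
  it is a move by Right in an empty pair, Left takes the other cell of
  the pair, and we get $q\leq p^{RL}$.
\end{proof}

We need the dual only when there are no pairs. It then says:
\begin{equation}\label{eq:dual}
  \text{if $\pi_S(r)\leq\pi_T(r|_T)$ for all completions $r$ of $p$,
    then $p\leq p|_T$.}
\end{equation}
In particular, taking $T$ to have no cells, $p\leq\bot$ if all
completions of $p$ have payoff $\bot$.

\section{The main result}

\begin{definition}
  A monotone set coloring game $S$ \emph{realizes} a game $G$ if
  $S\eq G$. If there is such an $S$, then $G$ is \emph{realizable}.
\end{definition}

\begin{theorem}[Demer, Selinger, and Wang \cite{DSW}]\label{thm:main}
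  Every finite passable game over $A$ is realizable.
\end{theorem}

In Section~\ref{ssec:panels}, we describe a way of combining set
coloring games by means of a panel of extra cells. In
Section~\ref{ssec:two-panels}, we analyze two particular panels. In
Section~\ref{ssec:proof}, we deduce the theorem.

\subsection{Panels}\label{ssec:panels}

Let $S_1,\ldots,S_n$ be monotone set coloring games, called the
\emph{components}. They may have cells in common. A \emph{panel} is an
array of new cells with two rows, in which each cell is worth $0$, $1$,
or $2$ points for one of the components. Left \emph{owns} $S_i$ if the
black cells are worth at least $2$ points for $S_i$ in total. The
\emph{panel game} $S$ is played on the cells of the panel and of all
components, with payoff
\[
  \pi_S(r)=
  \begin{cases}
    \bot & \text{if some column is all white, or Left owns no component,}\\
    \pi_{S_i}(r|_{S_i}) & \text{otherwise, if Left owns $S_i$ and no other component,}\\
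    \top & \text{otherwise.}
  \end{cases}
\]
This is monotone, because turning a cell black creates no white column
and takes no component away from Left. For a position $p$ of $S$, we
abbreviate $p|_{S_i}$ to $p_i$. A set $W$ of panel cells \emph{blocks}
$S_i$ if the cells outside $W$ are worth at most $1$ point for $S_i$ in
total.

Left must answer every move by Right in an empty column. So she can
keep a component once she owns it, and he can take any cells from
distinct empty columns without losing the turn.

\begin{lemma}[Panel lemma]\label{lem:panel}
  Let $p$ be a position of a panel game, and let $H$ be any game.
  \begin{enumerate}
  \item[(a)] If Left owns $S_i$, and each column is empty or contains a
    black cell, then $p_i\leq p$.
  \item[(b)] Let $W$ be a set of cells from distinct columns, each of
    which is white or lies in an empty column. Suppose that $W$ blocks
    all components, or that it blocks all but $S_i$ and $p_i\tri H$.
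    Then $p\tri H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) is the pairing lemma, with the columns as pairs. We prove
  (b) by induction on the number of empty cells in $W$. If there are
  none, then \eqref{eq:dual} gives $p\leq\bot\tri H$ or
  $p\leq p_i\tri H$. Otherwise, let Right take an empty cell of $W$,
  reaching $p^R$, and let $v$ be the other cell of its column. As long
  as $v$ is empty, Right can move there to a position $\leq\bot$. By
  the threat lemma, $p^{RL}\tri H$ for every reply other than $v$. For
  the reply $v$, the same holds by induction. By the threat lemma
  again, $p^R\leq H$, and so $p\tri H$.
\end{proof}

\subsection{Two particular panels}\label{ssec:two-panels}

\begin{proposition}[One-sided panel]\label{prop:one}
  If $G_1,\ldots,G_n$ are realizable, where $n\geq 1$, then so are
  $\g{G_1,\ldots,G_n}{\bot}$ and, dually, $\g{\top}{G_1,\ldots,G_n}$.
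\end{proposition}

\begin{proof}
  Let $P=\g{G_1,\ldots,G_n}{\bot}$, and let $S_i$ realize $G_i$. Form
  the panel game $S$ with $n$ columns in which the top cell $x_i$ of
  column $i$ is worth $2$ points for $S_i$, and the bottom cells are
  worth nothing.

  By Lemma~\ref{lem:panel}(a), Left's move at $x_i$ gives
  $G_i\leq S^L$. Thus $G_i\tri S$ for all $i$, and $P\leq S$ by the
  threat lemma. For $S\leq P$, we use Lemma~\ref{lem:panel}(b). The set
  $W=\{x_1,\ldots,x_n\}$ blocks all components. This gives $S\tri\bot$,
  and also $S^L\tri P$ if Left moves outside the panel. If she moves in
  column $i$, then $W\setminus\{x_i\}$ gives $S^L\tri P$, because
  $S_i\tri P$.
\end{proof}

The second panel is the heart of the proof.

\begin{proposition}[Two-sided panel]\label{prop:two}
  Let $K$ be a composite game, and let $U$ and $V$ be realizable games
  such that
  \[
    K\leq U\tri K,\qquad K\leq V\tri K,\qquad
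    K^L\leq U\ \text{ for all $K^L$},\qquad
    V\tri K^R\ \text{ for all $K^R$}.
  \]
  Then $K$ is realizable.
\end{proposition}

\begin{proof}
  Let $S_1$ and $S_2$ realize $U$ and $V$ on disjoint sets of cells,
  and let $S$ be the game with the following panel.
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{r|c|c|c|c|}
      \cline{2-5}
      \text{points for $S_1$:}\quad & 2 & 2 & 1 & 1 \\ \cline{2-5}
      \text{points for $S_2$:}\quad & 1 & 1 & 2 & 2 \\ \cline{2-5}
    \end{array}
  \]

  We first show $S\leq K$, using Lemma~\ref{lem:panel}(b). The top row
  blocks $S_1$, and $S_2\tri K^R$, so $S\tri K^R$ for all $K^R$. Now
  consider a move by Left. If it is in a component, let $W$ be the row
  of that component. If it is in a column, choose the row in which this
  column has its $1$, and let $W$ consist of the other three cells of
  that row. Either way, $W$ blocks one component, while the other
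  component $S_i$ is untouched. Since $S_i\tri K$, we get $S^L\tri K$.

  Next, call a position \emph{balanced} if both components are empty
  and each column is either empty or has one cell of each color. We
  show $K\leq p$ for all balanced $p$, and thus $K\leq S$, by induction
  on the number of empty columns. If Left owns some $S_i$, then
  $K\leq S_i\leq p$ by Lemma~\ref{lem:panel}(a). So suppose she owns
  neither. Then one of the first two columns is empty, since otherwise
  she would have a $2$ in the top row or two $1$'s in the bottom row.
  Likewise, one of the last two columns is empty. So by taking a $2$,
  Left can own whichever component she likes, and
  Lemma~\ref{lem:panel}(a) applies to the resulting position. There are
  three kinds of move to answer.
  \begin{itemize}
  \item Given $K^L$, Left takes a $2$ for $S_1$. Then
    $K^L\leq S_1\leq p^L$, so $K^L\tri p$.
  \item If Right moves in a component, Left takes a $2$ for the other
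    component $S_i$. Then $K\leq S_i\leq p^{RL}$, so $K\tri p^R$.
  \item If Right moves in a column, Left fills that column. Then
    $K\leq p^{RL}$ by induction, so $K\tri p^R$.\qedhere
  \end{itemize}
\end{proof}

\subsection{Realizability of passable games}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  An atomic game is realized on a board without cells. Let $K$ be a
  finite passable composite game, and assume by induction that its
  options are realizable. By duality, we may suppose that $K$ has a
  good left option $G$. Letting $K^L$ and $K^R$ range over all left and
  right options of $K$, put
  \[
    P=\g{K^L}{\bot},\qquad U=\g{\top}{P},\qquad V=\g{\top}{P,K^R}.
  \]
  By Proposition~\ref{prop:one}, $P$ is realizable, and hence so are
  $U$ and $V$. We check the hypotheses of Proposition~\ref{prop:two}.

  Since $K^L\tri K$ for all $K^L$, the threat lemma gives $P\leq K$.
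  Looking at the right options of $U$ and $V$, we see that $U\tri K$,
  $V\tri K$, and $V\tri K^R$. Since $K\leq G$, we have $K\tri P$. We
  also have $K^L\tri P$ and $K\tri K^R$. So the dual part of the threat
  lemma gives $K\leq U$, $K^L\leq U$, and $K\leq V$. Therefore $K$ is
  realizable.
\end{proof}

\begin{remark}
  The pairing lemma, with $T=S$ and no pairs, shows that
  $p^R\leq p\leq p^L$ throughout a monotone set coloring game. Games in
  which every move is good are called \emph{monotone}. We have thus
  also reproved the finite case of Selinger's fundamental theorem
  \cite{Selinger}: every finite passable game is equivalent to a
  monotone game.
\end{remark}

\section{The size of the realizations}

This section is not needed for Theorem~\ref{thm:main}. The \emph{depth}
$d$ of a finite game is the length of a longest sequence of moves in
it, and its \emph{branching factor} $b$ is the largest number of
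options that one player ever has. It is shown in \cite[Section~4]{DSW}
that a passable game can be realized with
$(2^d-1)(4\lceil\log_2 b\rceil+10)$ cells. There, the alternatives of a
choice gadget share their cells, but the two halves of a coupling
gadget do not, and so the size doubles at each level. We can avoid the
doubling by letting $S_1$ and $S_2$ overlap.

\begin{lemma}\label{lem:overlap}
  In the proof of Proposition~\ref{prop:two}, the components may have
  cells in common, provided that for each common cell $c$, coloring $c$
  white in $S_1$ gives a position $\geq K$, and coloring $c$ black in
  $S_2$ gives a position $\tri K$.
\end{lemma}

\begin{proof}
  Disjointness was only used to answer moves in a component. If Left
  plays in a common cell, let $W$ be the top row and apply
  Lemma~\ref{lem:panel}(b). If Right does, let Left take a $2$ for
  $S_1$ and apply Lemma~\ref{lem:panel}(a).
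\end{proof}

\begin{proposition}\label{prop:size}
  A finite passable game of depth $d$ and branching factor $b$ can be
  realized with at most $2d(8b+5d+13)$ cells.
\end{proposition}

\begin{proof}
  We may assume $d\geq 1$. Let $K$ be a composite game occurring in the
  given game, and suppose that each option of $K$ can be realized with
  at most $N$ cells. Up to duality, we can take $G,P,U,V$ as in
  Section~\ref{ssec:proof}. The components in
  Proposition~\ref{prop:one} may overlap, so $P$ needs at most $N+2b$
  cells. Let $Y$ be a union of $d+1$ disjoint parts of
  $\lceil(N+2b)/d\rceil$ cells each. Then $P$ and each option of $K$
  can be realized inside $Y$ while avoiding any prescribed part.

  Build realizations $S_1$ of $U$ and $S_2$ of $V$ from one-sided
  panels as follows. For $S_1$, realize the left options of $K$ inside
  $Y$, and list $G$ not once but $d+1$ times, with one copy avoiding
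  each part. For $S_2$, realize the right options of $K$ inside $Y$,
  along with $d+1$ copies of $P$, one avoiding each part. The two
  panels added for $S_1$ and the one added for $S_2$ consist of
  distinct cells outside $Y$, at most $2(b+d)+2+2(b+d+1)$ in all.

  Coloring a cell of $Y$ produces panel games of the same shape with
  modified components, so Proposition~\ref{prop:one} still gives their
  values. At least one copy of $G$ and one copy of $P$ are unaffected.
  Hence $S_1$ becomes equivalent to $\g{\top}{P'}$, where $P'$ has $G$
  as a left option. This game is $\geq K$, because $K\tri P'$.
  Similarly, $S_2$ becomes equivalent to a game with $P$ as a right
  option. This game is $\tri K$, because $P\leq K$. By
  Lemma~\ref{lem:overlap}, $K$ can be realized with at most
  \[
    |Y|+(4b+4d+4)+8\ \leq\ (1+1/d)N+C
  \]
  cells, where $C=8b+5d+13$. Starting from $N=0$ for atomic games and
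  applying this bound $d$ times, we arrive at
  $Cd\,((1+1/d)^d-1)<2Cd$.
\end{proof}

\section{Conclusion and future work}

We have derived the realizability theorem from two panels, each of
which is analyzed by a pairing strategy and a sequence of forcing
moves. Passability is used just once, to obtain $K\tri P$. The same
construction gives boards with $O(d(b+d))$ cells. This improves on
\cite{DSW} in its dependence on the depth, but not on the branching
factor. We do not know whether $O(d\log(b+1))$ cells always suffice.

\end{document}
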